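\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\fl}{^{\mathrm{flex}}}
\newcommand{\st}{^{\mathrm{stick}}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\av}{av}

\title{Price Changes and Relative-Price Distortion\\ at Every Rate of Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{veetil} shows that the size of price change does not identify relative-price distortion in a production network. His theorem assumes low inflation, fixed output, a two-eigenmode approximation of the network, and a limit in which prices are reset every period. We prove the result in the exact economy, at every rate of inflation and for every reset rule of the model. If the elasticity $\theta$ of a firm's intake of new money with respect to its balance is at most $1/2$, the entire long-run law of price changes is the same on all networks of $n$ firms. Across these networks relative-price entropy takes every positive value, and the relative price gap ranges from zero to $\frac12\log n+O(1)$. The threshold $1/2$ is sharp: above it, at every rate of inflation, some network settles into price cycles of arbitrarily large amplitude. We also find the optimal bound on distortion. At inflation $\pi$ and singular-value gap $\delta$, the largest possible flexible-price gap is of order $\sqrt{\pi/\delta}+\pi/\delta$, whether or not the economy converges.
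\end{abstract}

\section{Introduction}

The distortion that inflation causes in relative prices cannot be observed, because the undistorted prices are unknown. Empirical work therefore looks at the size of price changes, which moves with the distortion in the standard models \citep{nakamura}. \citet{veetil} challenges this practice with a model in which new money reaches firms unevenly and then travels from buyers to suppliers. His first theorem says that inflation distorts relative prices even when they are flexible. His second and central theorem says that the size of price change does not identify this distortion.

Both theorems hold output fixed, restrict the spectrum of the network, and keep inflation below a threshold that depends on the network. The second also replaces the network by two eigenmodes, represents these by functions of degree, and passes to a limit in which every firm resets its price every period. The restriction on inflation is the most basic of these, since it is what makes the economy converge. \citet{veetil} reports that his reconstructed networks fail the known sufficient conditions for convergence at the calibrated rates of inflation.

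We ask whether the conclusions hold on every network and at every rate of inflation, with no approximation. The answer turns on the injection exponent $\theta$, the elasticity of a firm's intake of new money with respect to its balance. If $\theta\le1/2$, every economy converges from every initial state. If $1/2<\theta<1$, then at every rate of inflation there is a network that leaves its zero-injection equilibrium and settles into a cycle. On that network the average size of price change can be arbitrarily large, although prices are flexible. For $\theta>1/2$ we give conditions for convergence that do not require inflation to be small.

We then determine how little price changes reveal. All convergent economies with the same number of firms, rate of inflation, and reset rule generate the same long-run law for the whole panel of price changes. That law is compatible with every positive value of relative-price entropy. With $n$ firms it is compatible with every relative price gap between zero and $\frac12\log(n-1)$, and no convergent economy exceeds this by more than a constant. These ranges do not shrink as inflation falls.

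Knowledge of the network does restrict the distortion. Let $\pi$ be the rate of inflation and $\delta$ the gap between the two largest singular values of the propagation matrix. Under flexible prices the long-run relative price gap is at most a constant multiple of $\sqrt{\pi/\delta}+\pi/\delta$, on convergent and nonconvergent paths alike, and this order is attained. The linear relation between inflation and distortion found by \citet{veetil} is thus a property of each fixed network. The relation that holds uniformly over networks is a square root at low inflation.

\subsection{Related literature}

The model, the two measures of distortion, and the question are those of \citet{veetil}. We take three arguments from his appendix: the formula for balanced-growth prices, the step from convergence of balances to convergence of sticky prices, and the ranking of sticky and flexible prices by Jensen's inequality. He also shows that when output responds, the first-order distortion is nonzero outside at most $n-1$ values of the returns to scale. For uniqueness of the stationary injection profile and for convergence at low inflation he relies on a 2026 paper with first author Bhattathiripad, which we know only through his account. \citet{veetil2} studies the return to equilibrium after a single monetary shock in a related economy.

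\citet{alvarez} show that the distribution of price changes identifies the primitives of a large class of generalized-hazard models. \citet{adam} measure the effect of inflation on relative prices in micro data, and \citet{afrouzi} study its welfare cost in a production network. The distortions in these papers come from pricing frictions, whereas the one studied here survives flexible prices.

The recursion for balances is a nonlinear Markov chain. It resembles the self-validating rankings of \citet{akian}, who prove convergence when the nonlinearity is weak. Our comparison of upper and lower limits is a standard device for difference equations \citep{kl}. The counterexample embeds in a network a scalar recursion studied by \citet{elowaidy} and \citet{stevic}. The bound on distortion is in the spirit of the logarithmic estimates of \citet{moser} and of the link between the Poincar\'e inequality and the variance of a logarithm in \citet{mos}. Its proof uses a risk functional of the kind studied by \citet{krokhmal}.

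\subsection{Organization of the paper}

Section~\ref{sec:model} sets out the model. Section~\ref{sec:frame} determines when balances converge. Section~\ref{sec:flex} bounds the distortion under flexible prices. Section~\ref{sec:sticky} gives the main result, on what price changes identify. Section~\ref{sec:concl} concludes. All proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

We work with the economy of \citet{veetil} before any of his approximations. Ratios, powers, logarithms, maxima, and inequalities of vectors are read coordinate by coordinate.

\subsection{The production network and monetary injection}

There are $n\ge2$ firms. Firm $j$ spends the share $a_{ij}$ of its money on the good of firm $i$. A \emph{network} is a primitive column-stochastic matrix $\A=(a_{ij})$. Its stationary balances are the positive probability vector $m^*$ with $\A m^*=m^*$. We assume nothing else about $\A$.

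The money stock is $M_t=(1+\pi)^t$, where $\pi>0$ is the rate of inflation, and we put $\ell=\log(1+\pi)$. Let $x_t$ and $y_t$ be the firms' shares of the money stock before and after the injection of date $t$. For an injection exponent $\theta\in(0,1)$,
\begin{equation}\label{eq:money}
\gamma_i(x)=\frac{x_i^\theta}{\sum_jx_j^\theta},\qquad
y_t=\frac{x_t+\pi\gamma(x_t)}{1+\pi},\qquad
x_{t+1}=\A y_t .
\end{equation}

\subsection{Production and price adjustment}

Firm $i$ has output $q_{i,t}$, market-clearing price $p_{i,t}=M_tx_{i,t}/q_{i,t}$, and posted price $\bar p_{i,t}$. Orders are paid in full, sellers ration in proportion, and unsold output is discarded. With returns to scale $\vs\in[0,1)$, output is
\[
q_{j,t+1}=\prod_i\Bigl(\frac{a_{ij}M_t\,y_{j,t-1}}{\max\{p_{i,t},\bar p_{i,t}\}}\Bigr)^{\vs a_{ij}} .
\]

A \emph{reset rule} consists of a maximal price age $\bar u\ge0$ and a hazard $\eta:\R\to[0,1]$ that is continuous and positive on $(0,\infty)$. A firm whose price has reached age $\bar u$ resets it. Any other firm resets with probability $\eta(\log(p_{i,t}/\bar p_{i,t-1}))$, independently across firms. A firm that resets posts $p_{i,t}$. This class contains the hazards of \citet{veetil}, however they are extended to negative gaps. Prices are \emph{flexible} when $\bar u=0$. Initial balances, orders, outputs, and posted prices are arbitrary and positive.

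The prices $p^*$ of the zero-injection equilibrium solve
\begin{equation}\label{eq:pstar}
(\mathbf I-\vs\A^\top)\log p^*=(1-\vs)\log m^*-\vs\, b_A,\qquad (b_A)_j=\sum_ia_{ij}\log a_{ij}.
\end{equation}
Define the log displacements
\[
f_t=\log\frac{x_t}{m^*},\qquad h_t=\log\frac{y_t}{m^*},\qquad
g_t=\log\frac{p_t}{M_tp^*},\qquad \bar g_t=\log\frac{\bar p_t}{M_tp^*},
\]
and let $u_{i,t}$ be the age of firm $i$'s price after the decision of date $t$. Take logarithms in the production function and subtract \eqref{eq:pstar}. Once every firm has reset, this gives the exact recursion
\begin{equation}\label{eq:price}
g_{t+1}=\vs\A^\top\max\{g_t,\bar g_t\}+f_{t+1}-\vs h_{t-1},
\qquad \bar g_{i,t}=g_{i,t-u_{i,t}}-\ell\,u_{i,t}.
\end{equation}
At $\vs=0$ it reduces to $g_t=f_t$, which are the displacements of the fixed-output approximation.

\subsection{Measuring price changes and distortion}

For $\xi\in\R^n$ write $\langle\xi\rangle=\sum_im_i^*\xi_i$, $\|\xi\|=\langle\xi^2\rangle^{1/2}$, and $\sd(\xi)=\|\xi-\langle\xi\rangle\|$. For a sequence $(c_t)$ write $\av(c_t)=\limsup_TT^{-1}\sum_{t=1}^Tc_t$.

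\begin{definition}[Size of price change, relative price gap, relative-price entropy]
The average size of price change $\phi_t$ is the mean of $|\log(\bar p_{i,t}/\bar p_{i,t-1})|$ over the firms that reset at $t$. Let $r_t$ and $r^*$ be $\bar p_t$ and $p^*$ normalized to sum to one. The relative price gap and relative-price entropy are
\[
\omega=\av\bigl(\E\sd(\bar g_t)\bigr),\qquad
\psi=\av\Bigl(\E\sum_ir_{i,t}\log\frac{r_{i,t}}{r_i^*}\Bigr),
\]
where $\E$ averages over reset draws. The superscripts $\mathrm{flex}$ and $\mathrm{stick}$ refer to flexible prices and to a given reset rule.
\end{definition}

\section{The Analytical Framework}\label{sec:frame}

Balances evolve independently of prices and output, so we study them first.

\subsection{The balanced-growth path}

\begin{lemma}[Existence and uniqueness of balanced growth]\label{lem:exist}
The recursion \eqref{eq:money} has exactly one fixed point $\hat x$. Both $\hat x$ and the associated post-injection vector $\hat y$ are at least $m^*/n$. Along every path, $f_t$ and $h_t$ are bounded.
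\end{lemma}

\noindent\textit{Proof in Appendix~\ref{app:prelim}.}

\medskip
A hat marks values at this fixed point. The corresponding displacement of market-clearing prices is
\begin{equation}\label{eq:ghat}
\hat g=(\mathbf I-\vs\A^\top)^{-1}(\hat f-\vs\hat h).
\end{equation}
Given $\pi$ and $\theta$, we call a network \emph{stable} if $x_t\to\hat x$ from every positive $x_0$.

\subsection{The threshold for convergence}

Three statistics of the balanced-growth path bear on its stability:
\[
\Gamma=\max\bigl\{\hat\gamma^\top s:\ s\in[0,1]^n,\ \hat x^\top s=\tfrac12\bigr\},\qquad
\iota=\max_i\frac{\hat\gamma_i}{\hat x_i},\qquad
\chi=\min_i\frac1{\hat x_i}\sum_{k\ge1}\frac{\pi\min_j(\A^k)_{ij}}{(1+\pi)^k}.
\]
Here $\Gamma\in[\frac12,1)$ is the share of new money that goes to the smallest firms holding half of the money stock. The statistic $\iota$ is the largest intake of new money per unit of size. And $\chi\in(0,1]$ is the fraction of its balance that every firm is sure to receive, wherever new money enters.

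\begin{theorem}[Balanced growth is reached on every network exactly when $\theta\le1/2$]\label{thm:conv}
Fix any $\pi>0$.
\begin{enumerate}
\item[(i)] If $\theta\le1/2$, every network is stable.
\item[(ii)] For any $\theta$, a network is stable if $\theta\iota(1-\chi)\le1$, and $\hat x$ is locally exponentially stable if $\theta\Gamma<1/2$.
\item[(iii)] Let $\theta>1/2$. There is a network on which balances, starting from $m^*$, converge to an attracting cycle of period two. Moreover, for every $\Gamma_0<1$ with $\theta\Gamma_0>1/2$, there are networks with $\Gamma$ arbitrarily close to $\Gamma_0$ on which $\hat x$ is linearly unstable.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof in Appendix~\ref{app:conv}.}

\medskip
The cycle comes from competition for a fixed quantity of new money. A large fringe of small firms receives most of each injection. Its revenue comes from a second group of firms, whose spending is financed mainly by new money. When the fringe is rich it crowds this group out of the injection, and so its own revenue falls at the next date. The networks in part (iii) meet the spectral assumptions of \citet{veetil}, and their second eigenvalue can be made arbitrarily small. Fast mixing therefore does not prevent cycles.

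On a fixed network $\chi\to1$ and $\iota$ stays bounded as $\pi\to0$, so part (ii) contains the earlier convergence result for low inflation. As an illustration, suppose balanced-growth sizes follow a Pareto law with tail exponent $1.6$ and $\theta=0.8$, two values used by \citet{veetil}. Then $\iota=4/3$ and $\Gamma=1-2^{-4/3}$. Hence $\theta\Gamma\approx0.48$, which gives local stability, and global stability follows as soon as $\chi\ge1/16$.

\section{Inflation under Flexible Prices}\label{sec:flex}

The results of this section do not assume convergence. We measure the mixing of the network by its \emph{singular-value gap}
\[
\delta(\A)=1-\max_{\sd(\xi)>0}\frac{\sd(\A^\top\xi)}{\sd(\xi)}\in[0,1].
\]
On a reversible network, where $a_{ij}m_j^*=a_{ji}m_i^*$, this is one minus the second largest modulus of an eigenvalue.

\begin{theorem}[Inflation distorts relative prices at every rate, with an optimal bound]\label{thm:flex}
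Let prices be flexible, and fix any $\pi>0$ and $\theta\in(0,1)$.
\begin{enumerate}
\item[(i)] Fix a network whose stationary balances are not all equal, and fix $x_0$. Then $\omega\fl>0$ and $\psi\fl>0$ for every $\vs\in[0,1)$, with at most one exception. The exception is not $\vs=0$ if $\A\gamma(m^*)\ne m^*$.
\item[(ii)] On every network with $\delta(\A)\ge\delta>0$, and from every initial state,
\[
\omega\fl\le\frac{1+\vs}{1-\vs}\Bigl(5\sqrt{\frac\pi\delta}+14\,\frac\pi\delta\Bigr).
\]
\item[(iii)] If $\pi\le1$ and $0<\delta\le1/2$, some stable network with $\delta(\A)\ge\delta$ has
\[
\omega\fl\ge c_\vs\Bigl(\sqrt{\frac\pi\delta}+\frac\pi\delta\Bigr),
\]
where $c_\vs>0$ depends only on $\vs$.
\item[(iv)] The gap $\omega\fl$ is unbounded over the stable networks whose eigenvalues other than $1$ are all zero.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof in Appendix~\ref{app:flex}.}

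\medskip
The exception in part (i) does occur on some networks, where the response of output exactly offsets the response of balances. The bound in part (ii) involves neither $n$ nor $\theta$. Part (iv) shows that eigenvalues cannot replace singular values in it. The square root has a simple source. When $\pi/\delta$ is small, new money can change by a fixed factor the prices of firms that hold a share of order $\pi/\delta$ of the money stock. This produces a standard deviation of order $\sqrt{\pi/\delta}$.

\section{Inflation under Sticky Prices}\label{sec:sticky}

We now give the observer the dates and sizes of all price changes, and ask what their long-run law reveals.

\begin{definition}[Renewal panel]
The renewal panel consists of $n$ independent stationary Markov chains of price ages. At age $u<\bar u$ a price is reset with probability $\eta((u+1)\ell)$, and at age $\bar u$ with probability one. A reset from age $u$ changes the log price by $(u+1)\ell$.
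\end{definition}

The law of this panel depends only on $n$, $\pi$, and the reset rule.

\begin{theorem}[The law of price changes does not identify relative-price distortion]\label{thm:main}
Fix any $n\ge2$, $\pi>0$, $\theta\in(0,1)$, $\vs\in[0,1)$, and reset rule. Let $\mathcal N$ be the set of stable networks of $n$ firms. If $\theta\le1/2$, this is the set of all networks of $n$ firms.
\begin{enumerate}
\item[(i)] On every network in $\mathcal N$, from every initial state, the resets and log price changes over dates $t,\dots,t+k$ converge in distribution to those of the renewal panel as $t\to\infty$, for each $k$. Moreover $\omega\st\ge\omega\fl$. Along any sequence of rules with a common $\bar u$ whose stationary frequency of resets tends to one, the limit law of $\phi_t$ concentrates at $\log(1+\pi)$, $\omega\st\to\omega\fl$, and $\psi\st\to\psi\fl$.
\item[(ii)] As the network ranges over $\mathcal N$, $\psi\st$ takes every value in $(0,\infty)$ and $\omega\st$ takes every value in $\bigl(0,\frac12\log(n-1)\bigr)$. On every network in $\mathcal N$,
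\[
\omega\st\le\frac12\log n+\frac{1+\vs}{1-\vs}+\frac{2\vs\ell}{(1-\vs)^2}+\frac{\bar u\ell}2 .
\]
\item[(iii)] If $\theta>1/2$, stability cannot be dropped from part (i). For every $K$ there is a network, of some size, on which the flexible-price economy started from its zero-injection equilibrium has $\phi_t>K$ at all large $t$.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof in Appendix~\ref{app:main}.}

\medskip
The last sentence of part (i), together with Theorem~\ref{thm:flex}(i), gives the limits of \citet[Theorem~2]{veetil} in the exact economy. The rest of parts (i) and (ii) says that the failure of identification needs no limit of reset rules, and that no other statistic of long-run price changes repairs it.

An observer who also knows that $\delta(\A)\ge\delta$ can do better. The panel reveals the variance $\Var(u)$ of the stationary price age. By Theorem~\ref{thm:flex}(ii) and formula \eqref{eq:stick} of the appendix, on every stable network
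\[
\omega\st\le\ell\sqrt{\Var(u)}+\frac{1+\vs}{1-\vs}\Bigl(5\sqrt{\frac\pi\delta}+14\,\frac\pi\delta\Bigr).
\]
Price changes measure the first term. By Theorem~\ref{thm:flex}(iii), no bound that is uniform in $n$ can lower the order of the second.

\section{Conclusion}\label{sec:concl}

The separation between price changes and relative-price distortion is a property of the exact economy. It holds at every rate of inflation and under every reset rule whenever balances converge, and they converge on every network precisely when $\theta\le1/2$. The distortion that price changes fail to reveal is bounded by the singular-value gap of the network, at a rate that cannot be improved.

Some questions remain open. The constants in Theorem~\ref{thm:flex} are not optimal, and the largest gap in Theorem~\ref{thm:main} is determined only up to an additive constant. For $\theta>1/2$ we do not characterize the stable networks. Finally, our extremal networks are built to show what is possible. They do not satisfy the degree assumptions of \citet{veetil}, and how close observed networks come to them is an empirical matter.

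\begin{thebibliography}{99}
\bibitem[Adam et al.(2023)]{adam} Adam, K., A. Alexandrov, and H. Weber. 2023. ``Inflation Distorts Relative Prices: Theory and Evidence.'' CEPR Discussion Paper 18088.
\bibitem[Afrouzi et al.(2026)]{afrouzi} Afrouzi, H., S. Bhattarai, and E. Wu. 2026. ``Welfare Cost of Inflation in Production Networks.'' Presentation, NBER Summer Institute.
\bibitem[Akian et al.(2007)]{akian} Akian, M., S. Gaubert, and L. Ninove. 2007. ``Multiple Equilibria of Nonhomogeneous Markov Chains and Self-Validating Web Rankings.'' arXiv:0712.0469.
\bibitem[Alvarez et al.(2022)]{alvarez} Alvarez, F., F. Lippi, and A. Oskolkov. 2022. ``The Macroeconomics of Sticky Prices with Generalized Hazard Functions.'' \emph{Quarterly Journal of Economics} 137(2).
\bibitem[El-Owaidy et al.(2003)]{elowaidy} El-Owaidy, H. M., A. M. Ahmed, and M. S. Mousa. 2003. ``On Asymptotic Behaviour of the Difference Equation $x_{n+1}=\alpha+x_{n-1}^p/x_n^p$.'' \emph{Journal of Applied Mathematics and Computing} 12: 31--37.
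\bibitem[Krokhmal(2007)]{krokhmal} Krokhmal, P. 2007. ``Higher Moment Coherent Risk Measures.'' \emph{Quantitative Finance} 7: 373--387.
\bibitem[Kulenovi\'c and Ladas(2001)]{kl} Kulenovi\'c, M. R. S., and G. Ladas. 2001. \emph{Dynamics of Second Order Rational Difference Equations}. Chapman \& Hall/CRC.
\bibitem[Levin and Peres(2017)]{lp} Levin, D. A., and Y. Peres. 2017. \emph{Markov Chains and Mixing Times}, 2nd ed. American Mathematical Society.
\bibitem[Moser(1961)]{moser} Moser, J. 1961. ``On Harnack's Theorem for Elliptic Differential Equations.'' \emph{Communications on Pure and Applied Mathematics} 14: 577--591.
\bibitem[Mossel et al.(2013)]{mos} Mossel, E., K. Oleszkiewicz, and A. Sen. 2013. ``On Reverse Hypercontractivity.'' \emph{Geometric and Functional Analysis} 23: 1062--1097.
\bibitem[Nakamura et al.(2018)]{nakamura} Nakamura, E., J. Steinsson, P. Sun, and D. Villar. 2018. ``The Elusive Costs of Inflation: Price Dispersion during the U.S. Great Inflation.'' \emph{Quarterly Journal of Economics} 133: 1933--1980.
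\bibitem[Stevi\'c(2005)]{stevic} Stevi\'c, S. 2005. ``On the Recursive Sequence $x_{n+1}=\alpha+x_{n-1}^p/x_n^p$.'' \emph{Journal of Applied Mathematics and Computing} 18: 229--234.
\bibitem[Veetil(2026a)]{veetil} Veetil, V. P. 2026a. ``Inflation and the Distortion of Relative Prices.'' arXiv:2601.18544.
\bibitem[Veetil(2026b)]{veetil2} Veetil, V. P. 2026b. ``Network Origins of the Money-Output Relation.'' arXiv:2609.38503.
\end{thebibliography}

\appendix
\section{Mathematical Appendix}\label{app}

\subsection{Proof of Lemma~\ref{lem:exist}, and block networks}\label{app:prelim}

\begin{proof}
Let $x$ be a probability vector with $x\ge am^*$, where $0<a\le1/n$. Since $\sum_jx_j^\theta\le n^{1-\theta}$, we have $\gamma_i(x)\ge a^\theta n^{\theta-1}m_i^*\ge am_i^*$. So the post-injection vector and the next balance vector are also at least $am^*$. This bounds $f_t$ and $h_t$. With $a=1/n$, Brouwer's theorem gives a fixed point with the stated bounds.

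Every fixed point satisfies
\begin{equation}\label{eq:series}
x=\sum_{k\ge1}\pi(1+\pi)^{-k}\A^k\gamma(x),
\end{equation}
and so is positive. For two fixed points $x,x'$, let $R$ be the ratio of the largest to the smallest coordinate of $x/x'$. The same ratio for $\gamma(x)/\gamma(x')$ is $R^\theta$, and a positive matrix cannot increase it. Hence $R\le R^\theta$, so $R=1$ and $x=x'$.
\end{proof}

All our examples are \emph{block networks}. Take a primitive column-stochastic matrix $\T$ on a finite set of types, and $N_k$ firms of type $k$. Put $a_{ij}=\T_{kl}/N_k$ when $i$ has type $k$ and $j$ has type $l$. After one round of trade, firms of one type hold equal balances. The type totals $X$ and $Y$ then follow \eqref{eq:money} with the matrix $\T$ and with injection shares proportional to
\begin{equation}\label{eq:block}
N_k^{1-\theta}X_k^\theta .
\end{equation}
The operator $\A^\top$ averages within types, which is an orthogonal projection for $\|\cdot\|$, and then applies $\T^\top$. So $\A$ and $\T$ have the same rank, nonzero eigenvalues, and singular-value gap, and \eqref{eq:ghat} can be computed on types.

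\subsection{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

For parts (i) and (ii) we compare the largest and smallest ratios of balances to $\hat x$ over the limit points of a path. For part (iii) we build a network with four types whose dynamics approximate a scalar recursion.

\begin{proof}[Proof of parts (i) and (ii)]
Put $z=x/\hat x$, $Z(z)=\sum_j\hat\gamma_jz_j^\theta$, and $\alpha_j=\pi\hat\gamma_j/(\hat x_j+\pi\hat\gamma_j)\in(0,1)$. Then $\gamma(x)/\hat\gamma=z^\theta/Z(z)$, and \eqref{eq:money} becomes
\begin{equation}\label{eq:z}
z_i'=\sum_j\frac{a_{ij}\hat y_j}{\hat x_i}\Bigl[(1-\alpha_j)z_j+\alpha_j\frac{z_j^\theta}{Z(z)}\Bigr].
\end{equation}
The weights in front of the bracket sum to one. Let $\Omega$ be the set of limit points of $(z_t)$. By Lemma~\ref{lem:exist} it is a compact set of positive vectors, and each of its points has a predecessor in $\Omega$. Let $a$ and $b$ be the smallest and largest coordinates that occur in $\Omega$. Since $\hat x^\top z=1$, either $\Omega=\{\mathbf 1\}$ and the path converges, or $a<1<b$. Suppose the latter. Then $a^\theta<Z<b^\theta$ on $\Omega$.

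At a predecessor of a point with a coordinate equal to $b$, some bracket in \eqref{eq:z} is at least $b$. This forces $b^\theta/Z\ge b$, and so $a^\theta b^{1-\theta}<1$. At a predecessor of a point with a coordinate equal to $a$, we get in the same way $a^\theta/Z\le a$, and so $a^{1-\theta}b^\theta>1$. Dividing gives $(b/a)^{2\theta-1}>1$, and hence $\theta>1/2$. This proves (i).

Still supposing $a<1$, put $\tau=(1-a)/a>0$. On $\Omega$, Jensen's inequality and $\hat\gamma\le\iota\hat x$ give
\[
Z(z)\le\bigl(a+\hat\gamma^\top(z-a\mathbf 1)\bigr)^\theta\le\bigl(a+\iota(1-a)\bigr)^\theta\le a^\theta(1+\theta\iota\tau).
\]
So with $\lambda=1/(1+\theta\iota\tau)$, each injection profile on $\Omega$ is $\lambda\hat\gamma$ plus $1-\lambda$ times a probability vector. Iterate \eqref{eq:money} along a sequence $x_{-1},x_{-2},\dots$ of predecessors in the limit set, and use \eqref{eq:series} for $\hat x$:
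\[
x=\sum_{k\ge1}\pi(1+\pi)^{-k}\A^k\gamma(x_{-k})\ge\bigl(\lambda+(1-\lambda)\chi\bigr)\hat x .
\]
Thus $1-a\le(1-\chi)(1-\lambda)$. Since $1-a=\tau/(1+\tau)$, this rearranges to $1+\chi\theta\iota\tau\le\theta\iota(1-\chi)$. A nonconvergent path therefore requires $\theta\iota(1-\chi)>1$.

For local stability, let $\hat x^\top\xi=0$ and $\|\xi\|_\infty\le1$. Taking $s=(\mathbf 1\pm\xi)/2$ in the definition of $\Gamma$ gives $|\hat\gamma^\top\xi|\le2\Gamma-1$. The derivative of the $j$th bracket in \eqref{eq:z} at $z=\mathbf 1$ in the direction $\xi$ satisfies
\[
\bigl|(1-\alpha_j)\xi_j+\alpha_j\theta(\xi_j-\hat\gamma^\top\xi)\bigr|\le1-\alpha_j(1-2\theta\Gamma).
\]
If $\theta\Gamma<1/2$, the Jacobian is a strict contraction of the tangent space of the simplex.
\end{proof}

\begin{proof}[Proof of part (iii)]
\emph{The network.} Fix $\beta>0$ and $c\ge0$. For small $\eps>0$ take the primitive matrix
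\[
\T=\begin{pmatrix}
1-2\eps^2&1-2\eps^2&0&1-2\eps\\
\eps^2&\eps^2&\eps&\eps\\
\eps^2&\eps^2&\eps&\eps\\
0&0&1-2\eps&0
\end{pmatrix}.
\]
Choose the numbers of firms so that, as $\eps\to0$,
\[
\eps^2N_1^{1-\theta}\to c,\qquad \eps^{2+2\theta}N_2^{1-\theta}\to1,\qquad N_3=1,\qquad
\eps^{1+2\theta}N_4^{1-\theta}\to\frac{\beta(1+\pi)^{1+\theta}}\pi .
\]
The set $\{X_2=X_3\}$ is invariant. On it use coordinates $(v,w)$ with $X_2=X_3=\eps^2w$ and $X_4=\eps^2v/(1+\pi)$. Multiplied by $\eps^2$, the four weights \eqref{eq:block} are
\[
c+o(1),\qquad w^\theta+o(1),\qquad \eps^{2+2\theta}w^\theta,\qquad
\eps\Bigl(\frac{\beta(1+\pi)}\pi v^\theta+o(1)\Bigr).
\]
Here and below the error terms are small in $C^1$ on compact subsets of $(0,\infty)^2$. Therefore
\begin{equation}\label{eq:Y}
Y_3=\eps^2\,\frac{w+o(1)}{1+\pi},\qquad Y_4=\eps\Bigl(\frac{\beta v^\theta}{c+w^\theta}+o(1)\Bigr).
\end{equation}
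The next balances are $X_2'=X_3'=\eps^2+(\eps-\eps^2)(Y_3+Y_4)$ and $X_4'=(1-2\eps)Y_3$. So the dynamics converge in $C^1$ on compact sets to the map
\[
S(v,w)=\Bigl(w,\ 1+\frac{\beta v^\theta}{c+w^\theta}\Bigr).
\]
The same two equations with $Y=X$ show that the coordinates of $m^*$ tend to $(1+\pi,1)$.

On zero-sum vectors with $X_2=X_3$, the matrix $\T$ has trace $\eps-\eps^2$ and determinant $-(\eps-\eps^2)(1-2\eps)$. Its two eigenvalues there are real, of opposite signs, and $O(\sqrt\eps)$, and the positive one is larger in modulus. Thus $\A$ has rank three and three distinct nonzero eigenvalues, so it is diagonalizable. These are the spectral properties claimed after the theorem.

\emph{Instability.} Choose $\zeta>1$ so large that $\theta'=\theta(1-1/\zeta)$ satisfies $\theta'\Gamma_0>1/2$. Choose $c$ with $\zeta^\theta/(c+\zeta^\theta)=2\Gamma_0-1$, and put $\beta=(\zeta-1)/(2\Gamma_0-1)$. Then $(\zeta,\zeta)$ is a fixed point of $S$, with characteristic polynomial
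\[
\lambda^2+\theta'(2\Gamma_0-1)\lambda-\theta'.
\]
This polynomial is positive at $1$ and equals $1-2\theta'\Gamma_0<0$ at $-1$. By the implicit function theorem the fixed point persists for small $\eps$, with an eigenvalue below $-1$. By Lemma~\ref{lem:exist} it is $\hat x$. In the limit $\eps\to0$, type 1 holds all the money and receives the share $2-2\Gamma_0$ of the injection, and type 2 receives the rest. Hence $\Gamma\to(2\Gamma_0-1)+(1-\Gamma_0)=\Gamma_0$.

\emph{The cycle.} Now let $c=0$. The orbit of $(1+\pi,1)$ under $S$ is $(w_{t-1},w_t)$, where
\[
w_{t+1}=1+\beta(w_{t-1}/w_t)^\theta,\qquad w_{-1}=1+\pi,\quad w_0=1 .
\]
For each fixed $t$, $\log w_t/\log\beta\to e_t$ as $\beta\to\infty$, where $e_{-1}=e_0=0$ and $e_{t+1}=\max\{0,1+\theta(e_{t-1}-e_t)\}$. Put $d_k=1-e_{2k}$ and $d_k'=e_{2k+1}-1$. Then $d_1=\theta$, $d_1'=\theta^2$, and
\[
d_{k+1}=\min\{1,\theta(d_k+d_k')\},\qquad d_{k+1}'=\theta(d_k'+d_{k+1}).
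\]
If $d_k,d_k'\ge s$ with $s\in(0,1]$, then $d_{k+1},d_{k+1}'\ge\min\{1,2\theta s\}$. As $2\theta>1$, eventually $d_k=1$ and $d_k'\ge2\theta$. For such a $k$ we have $e_{2k}=0$ and $e_{2k+1}>2$. So for large $\beta$ the point $(w_{2k+1},w_{2k+2})$ lies in
\[
D=\{(v,w):\ v\ge\beta^2,\ 1\le w\le2\}.
\]
For $(v,w)\in D$ and large $\beta$, the point $(v',w')=S^2(v,w)$ satisfies
\[
v'=1+\beta(v/w)^\theta\ge\tfrac12\beta^{1+2\theta}\ge\beta^2,\qquad
w'=1+\beta(w/v')^\theta\le1+2\beta^{1-2\theta}\le2,
\]
so it lies in $D$. In logarithmic coordinates $D$ is closed and convex, and
\[
|d\log v'|\le\theta\bigl(|d\log v|+|d\log w|\bigr),\qquad
|d\log w'|\le2\beta^{1-2\theta}\bigl(|d\log w|+|d\log v'|\bigr).
\]
Fix $J$ with $\theta(1+1/J)<1$. For large $\beta$, $S^2$ is a contraction of $D$ in the norm $\max\{|d\log v|,J|d\log w|\}$. The orbit at even dates therefore converges to a point $(v^\circ,w^\circ)$ with $v^\circ/w^\circ\ge\beta^2/2$.

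Fix such a $\beta$. The map $S^2$ contracts a small closed ball around $(v^\circ,w^\circ)$ into its interior, and the orbit enters this interior at a finite date. Both properties survive small $C^1$ changes of the map and small changes of the starting point. So for small $\eps$ the path from $m^*$ converges to an attracting two-cycle, and this cycle tends to that of $S$ as $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flex}}\label{app:flex}

The upper bound uses the fact that injection only adds money. We attach to log balances a level that rises on average by $\ell$ per period. Dispersion on either side of this level forces it to rise, which bounds the average dispersion. The lower bounds come from block networks in which one type receives nearly all new money.

Let $P_{ij}=a_{ij}m_j^*/m_i^*$. The matrices $P$ and $\A^\top$ are row-stochastic, preserve $\langle\cdot\rangle$, and are adjoint for $\|\cdot\|$. If $\delta(\A)\ge\delta$, then $\sd(P\xi)\le(1-\delta)\sd(\xi)$, and hence
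\begin{equation}\label{eq:gap}
\|P\xi\|^2\le\|\xi\|^2-\delta\sd(\xi)^2 .
\end{equation}

\begin{lemma}[Dispersion of log balances]\label{lem:log}
Let $\delta(\A)\ge\delta>0$ and $\kappa=\pi/\delta$. If $(F_t)$ is a bounded sequence of vectors with $(1+\pi)e^{F_{t+1}}\ge Pe^{F_t}$, then $\av(\sd(F_t))\le5\sqrt\kappa+14\kappa$.
\end{lemma}

\begin{proof}
Put $G_t=F_t+t\ell$, so that $e^{G_{t+1}}\ge Pe^{G_t}$. Define the level
\[
U_t=\max_{c\in\R}\bigl\{c-\sqrt2\,\|(c-G_t)_+\|\bigr\},
\]
and let $c_t$ be a maximizer. Since $\min_iG_{i,t}\le U_t\le\langle G_t\rangle$, we have $U_t=t\ell+O(1)$. Put
\[
v_t=(c_t-G_t)_+,\qquad w_t=(G_t-c_t)_+,\qquad d_t=c_t-U_t=\sqrt2\,\|v_t\| .
\]
If $v_t\ne0$, the first-order condition is $\sqrt2\langle v_t\rangle=\|v_t\|$. So in all cases $\sd(v_t)=\|v_t\|/\sqrt2=d_t/2$. Let $\mu$ be the $m^*$-weight of $\{i:G_{i,t}\le c_t\}$. The right derivative of the objective at $c_t$ is at least $1-\sqrt{2\mu}$, so $\mu\ge1/2$. Thus $w_t$ vanishes on half of the weight, and the Cauchy--Schwarz inequality gives $\|w_t\|\le\sqrt2\sd(w_t)$.

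\emph{Dispersion below $c_t$.} By Jensen's inequality $G_{t+1}\ge PG_t$, so $(c_t-G_{t+1})_+\le Pv_t$. By \eqref{eq:gap}, $\|Pv_t\|\le(1-\delta/4)\|v_t\|$. Using $c_t$ as a candidate at date $t+1$ gives $U_{t+1}\ge U_t+\delta d_t/4$. Hence $U_t$ is nondecreasing and, since $\ell\le\pi$,
\begin{equation}\label{eq:low}
\av(d_t)\le4\kappa .
\end{equation}

\emph{Dispersion above $c_t$.} Let $\Phi(z)=e^{z/4}$ for $z\le0$ and $\Phi(z)=1+z/4$ for $z\ge0$. This function is $\frac14$-Lipschitz, and $s\mapsto\Phi(\log s)^4$ is increasing and concave. Put
\[
\xi=\Phi(G_t-U_t),\qquad \xi'=\Phi(G_{t+1}-U_t),\qquad \rho_t=\|\xi\|,\qquad s_t=\sd(\xi).
\]
Concavity gives $\xi'^4\ge P(\xi^4)$. By the inequalities of H\"older and Young,
\[
P(\xi^2)\le(P\xi)^{2/3}\bigl(P(\xi^4)\bigr)^{1/3}\le\tfrac13(P\xi)^2+\tfrac23\xi'^2 .
\]
Taking means and using \eqref{eq:gap} gives $\|\xi'\|^2\ge\rho_t^2+\delta s_t^2/2$. Since $s_t\le\rho_t$ and $\sqrt{1+z}\ge1+2z/5$ on $[0,\frac12]$,
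\[
\rho_t+\frac{\delta s_t^2}{5\rho_t}\le\|\xi'\|\le\rho_{t+1}+\frac{U_{t+1}-U_t}4 .
\]
The sequence $\rho_t$ is bounded, so summation gives $\av(s_t^2/\rho_t)\le5\kappa/4$.

Because $d_t\ge0$, we have $w_t=4(\xi-1-d_t/4)_+$. It follows that $\sd(w_t)\le4s_t$ and
\[
\rho_t\le1+d_t/4+\|w_t\|/4\le1+d_t/4+\sqrt2\,s_t .
\]
Put $\bar s=\av(s_t)$. The Cauchy--Schwarz inequality and \eqref{eq:low} give
\[
\bar s^2\le\av(s_t^2/\rho_t)\av(\rho_t)\le\tfrac54\kappa\bigl(1+\kappa+\sqrt2\,\bar s\bigr),
\]
so $4\bar s\le5\sqrt2\,\kappa+2\sqrt5\,(\sqrt\kappa+\kappa)$. Finally $\sd(F_t)\le\sd(w_t)+\sd(v_t)\le4s_t+d_t/2$. The lemma follows, since $2\sqrt5<5$ and $5\sqrt2+2\sqrt5+2<14$.
\end{proof}

\begin{proof}[Proof of parts (i) and (ii)]
Under flexible prices \eqref{eq:price} reads
\begin{equation}\label{eq:flex}
g_{t+1}-\vs\A^\top g_t=f_{t+1}-\vs h_{t-1},
\end{equation}
so $g_t$ is bounded. The date-$t$ gap and entropy are continuous in $g_t$, and each vanishes exactly when $g_t$ is constant across firms. Hence $\omega\fl=0$ if and only if $\psi\fl=0$. In that case \eqref{eq:flex} gives $\av(\sd(f_{t+1}-\vs h_{t-1}))=0$.

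The sequences $f_t$ and $h_t$ do not depend on $\vs$. If the last equality holds for two values of $\vs$, then $\av(\sd(h_t))=\av(\sd(f_t))=0$. Along some subsequence both $x_t$ and $y_t$ then tend to $m^*$. This gives $\gamma(m^*)=m^*$, so stationary balances are all equal. If the equality holds at $\vs=0$, then $x_t$ and $x_{t+1}$ tend to $m^*$ along a subsequence, which gives $\A\gamma(m^*)=m^*$. This proves (i).

By \eqref{eq:money}, $(1+\pi)x_{t+1}\ge\A x_t$ and $(1+\pi)y_{t+1}\ge\A y_t$. So Lemma~\ref{lem:log} applies to both $f_t$ and $h_t$. By \eqref{eq:flex},
\[
\sd(g_{t+1})\le\vs\sd(g_t)+\sd(f_{t+1})+\vs\sd(h_{t-1}),
\]
and averaging over $t$ proves (ii).
\end{proof}

\begin{proof}[Proof of parts (iii) and (iv)]
Fix $\T$ and one type, the \emph{entry type}, with unit vector $\mathbf e$. Give it $N$ firms and every other type one firm. If $\T^k>0$, then for $t>k$ each coordinate of $X_t$ is at least $(1+\pi)^{-k}$ times the smallest entry of $\T^k$, whatever $N$ is. On the compact convex set defined by this bound, the injection shares tend to $\mathbf e$ in $C^1$ as $N\to\infty$. For large $N$ the recursion is therefore a strict contraction there, in the sum norm. So the network is stable and $\omega\fl=\sd(\hat g)$. Its fixed point tends to the solution of
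\begin{equation}\label{eq:entry}
X=\T Y,\qquad (1+\pi)Y=X+\pi\mathbf e .
\end{equation}
It suffices to bound $\sd(\hat g)$ from below at this solution. Put $\kappa=\pi/\delta$.

\emph{Part (iii) for $\kappa\le16$.} Take two types, with entry type 2 and
\begin{equation}\label{eq:two}
\T=(1-\delta)\mathbf I+\delta\,(1-\mu,\mu)^\top\mathbf 1^\top .
\end{equation}
The stationary totals are $(1-\mu,\mu)$ and the singular-value gap is $\delta$. Equation \eqref{eq:entry} gives $Y_2=(\pi+\delta\mu)/(\pi+\delta)$ and $X_2=(1-\delta)Y_2+\delta\mu$. Hence
\[
H:=\hat h_2-\hat h_1=\log\Bigl(1+\frac\kappa\mu\Bigr),\qquad
F:=\hat f_2-\hat f_1=\log\Bigl(1+\frac{1-\delta}{1+\pi}\,\frac\kappa\mu\Bigr)\ge H-\log4 .
\]
By \eqref{eq:ghat}, $\hat g_2-\hat g_1=(F-\vs H)/(1-\vs(1-\delta))$. Choose $\mu=\kappa e^{-3/(1-\vs)}/16<1/2$. Then $(1-\vs)H\ge3$, so $\hat g_2-\hat g_1>1$ and $\sd(\hat g)>\sqrt{\mu/2}$. This is the required bound, since $\sqrt\kappa+\kappa\le5\sqrt\kappa$.

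The inequalities $0<F<H$ persist at large finite $N$. On such a network the distortion vanishes when the returns to scale equal $F/H$, so the exception in part (i) does occur.

\emph{A common estimate.} The two remaining examples have $L\ge4$ types. In each there is a run of at least $L-2$ consecutive types, of stationary weight at least $1/(3L)$ each, that excludes the entry type and along which $\hat h$ moves monotonically by at least $\ell$ per step. Off the entry type, \eqref{eq:entry} gives $\hat f-\vs\hat h=\ell+(1-\vs)\hat h$. The identity $\sd(\xi)^2=\sum_{i<j}m_i^*m_j^*(\xi_i-\xi_j)^2$ and \eqref{eq:ghat} then give
\begin{equation}\label{eq:run}
2\sd(\hat g)\ge\sd(\hat f-\vs\hat h)\ge c_0(1-\vs)\ell L
\end{equation}
with an absolute constant $c_0>0$.

\emph{Part (iii) for $\kappa>16$.} Here $\delta<1/16$, so $L=\lfloor1/(4\delta)\rfloor\ge4$. Let $\T_{ij}=1/L^2$ for $i>j$ and $\T_{j-1,j}=(j-1)(L-j+1)/L^2$. Let the other off-diagonal entries be zero, and let the diagonal complete each column to one. The off-diagonal entries of row $j$ and of column $j$ both sum to $(j(L-j)+j-1)/L^2\le1/2$. So $\T$ is doubly stochastic and $\T_{jj}\ge1/2$. Therefore
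\[
\|\xi\|^2-\|\T^\top\xi\|^2=\frac1L\sum_j\sum_{i<i'}\T_{ij}\T_{i'j}(\xi_i-\xi_{i'})^2
\ge\frac1{2L^3}\sum_{j<i}(\xi_i-\xi_j)^2=\frac{\sd(\xi)^2}{2L},
\]
and the singular-value gap is at least $1/(4L)\ge\delta$. Let $L$ be the entry type. For $j<L$, the number $(1+\pi)Y_j=X_j$ is a convex combination of $Y_1,\dots,Y_{j+1}$. Induction on $j$ gives $Y_{j+1}\ge(1+\pi)Y_j$. So \eqref{eq:run} applies to the types $1,\dots,L-1$. Since $\ell\ge\pi/2$ and $L\ge1/(8\delta)$, we have $\ell L\ge\kappa/16\ge(\sqrt\kappa+\kappa)/32$.

\emph{Part (iv).} Let type $j$ spend the share $1/L$ on type 1 and the rest on type $\min\{j+1,L\}$. This is a version of the winning-streak chain \citep{lp}. On zero-sum vectors $\T$ acts as $1-1/L$ times the shift, and $L-1$ shifts annihilate every such vector. So all eigenvalues other than $1$ are zero. The stationary weight of type $j<L$ is $L^{-1}(1-1/L)^{j-1}\ge1/(3L)$. Let 1 be the entry type. For $2\le j\le L-1$, \eqref{eq:entry} gives $\hat h_j+\ell=\hat f_j=\hat h_{j-1}$. So \eqref{eq:run} applies, and $L$ is arbitrary.
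\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The description of $\mathcal N$ for $\theta\le1/2$ is Theorem~\ref{thm:conv}(i). Once balances converge, part (i) follows by the bounded-delay argument of \citet{veetil}, which we include for completeness. For part (ii) we move through a connected family of stable networks. Part (iii) uses the cycle of Theorem~\ref{thm:conv}.

\begin{proof}[Proof of part (i)]
Let $e_t=\|g_t-\hat g\|_\infty$. By \eqref{eq:price}, each coordinate of $\max\{g_t,\bar g_t\}-\hat g$ lies between $-e_t$ and $\max_{0\le u\le\bar u}e_{t-u}$. On a stable network, therefore,
\[
e_{t+1}\le\vs\max_{0\le u\le\bar u}e_{t-u}+o(1),
\]
where the last term does not depend on the reset draws. Since $\vs<1$, it follows that $e_t\to0$ uniformly over the draws.

The pre-reset gap of a price of age $u$ is $g_{i,t}-g_{i,t-u-1}+(u+1)\ell$, which tends uniformly to $(u+1)\ell$. So the transition probabilities of the vector of ages, conditional on the past, converge uniformly to those of the renewal panel. The limiting chain reaches the zero vector from every state in one step with positive probability. It therefore converges to its stationary law, uniformly in the starting state. Couple the two processes over dates $t-j,\dots,t+k$, and let first $t$ and then $j$ tend to infinity. This gives the stated convergence in distribution.

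Let $u$ now denote the stationary vector of ages. Then $\bar g_t$ is bounded and converges in distribution to $\hat g-\ell u$. Hence
\begin{equation}\label{eq:stick}
\omega\st=\E\sd(\hat g-\ell u),\qquad
\psi\st=\E\sum_ir_i\log\frac{r_i}{r_i^*},\qquad r\propto p^*e^{\hat g-\ell u}.
\end{equation}
The flexible-price measures are the same expressions at $u=0$. Since $\E u$ is constant across firms, Jensen's inequality gives $\omega\st\ge\omega\fl$. If the frequency of resets tends to one, then with probability tending to one all ages are zero at two consecutive dates. Ages are bounded by $\bar u$, so the three limits follow.
\end{proof}

\begin{proof}[Proof of part (ii)]
\emph{Attained values.} Take the block network \eqref{eq:two} with $N_1=1$, $N_2=n-1$, and $(\delta,\mu)\in(0,1]\times(0,1)$. After one round $X_2'=(1-\delta)Y_2+\delta\mu$, and $Y_2$ is an increasing function of $X_2$. So $X_2$ moves monotonically and converges to a fixed point. Every network of this family is therefore stable, for every $\theta$. By uniqueness $\hat x$ is continuous in $(\delta,\mu)$, and so are both measures \eqref{eq:stick}. The values of each measure thus form an interval, and it remains to examine its ends.

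Let $\delta=1$ and $\mu\to0$. Then $\A=m^*\mathbf 1^\top$ and $\hat f=0$. Up to constants common to all firms, $\hat g=-\vs\hat h$ and $\log p^*=(1-\vs)\log m^*$. In particular $r_1^*\to1$. Let $D_i$ be the $i$th coordinate of $\hat g-\ell u$ minus the first. Since $-\ell\le\hat h_i\le\log(1/m_i^*)$, we have $-C-\log(1/\mu)\le D_i\le C$, with $C$ independent of small $\mu$. Hence $\omega\st\le\sqrt\mu\,(C+\log(1/\mu))\to0$. Also $r_i/r_i^*\le e^{D_i}/r_1^*$, so
\[
\sum_ir_i\log\frac{r_i}{r_i^*}\le Ce^C\,\frac{1-r_1^*}{r_1^*}-\log r_1^*\longrightarrow0 .
\]

Now fix $\mu$ and let $\delta\to0$. Every limit point of $\hat x$ is at least $m^*/n$ and satisfies $\gamma(x)=x$, so it is uniform. Hence $\hat f$, $\hat h$, and $\hat g$ all tend to $-\log(nm^*)$. At $\mu=1/2$ this gives $\omega\st\ge\sd(\hat g)\to\frac12\log(n-1)$.

For a firm $i$ of type $k$ we have $(b_A)_i\to-\log N_k$ as $\delta\to0$. So \eqref{eq:pstar} gives
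\[
p_i^*\to m_i^*N_k^{\vs/(1-\vs)},\qquad p_i^*e^{\hat g_i}\to n^{-1}N_k^{\vs/(1-\vs)} .
\]
Next let $\mu\to0$. The equilibrium price shares of type 2 tend to zero. The posted price shares stay bounded away from zero, because ages are bounded. Hence $\psi\st$ is unbounded on the family.

\emph{Upper bound.} Put $\Lambda=\frac12\log n$ and $\nu=\vs/(1-\vs)$, and mark positive and negative parts by the subscripts $\pm$. By Lemma~\ref{lem:exist}, the coordinates of $\hat f_-$ and $\hat h_-$ lie in $[0,2\Lambda]$. Since $\langle e^{\hat f}\rangle=\langle e^{\hat h}\rangle=1$ and $z^2\le e^z$ for $z\ge0$, we have $\|\hat f_+\|\le1$ and $\|\hat h_+\|\le1$. From $e^{\hat f}=Pe^{\hat h}$ we get $\langle\hat f-\hat h\rangle\ge0$, and from $(1+\pi)\hat y\ge\hat x$ we get $\hat f-\hat h\le\ell$. Together these give $\langle|\hat f-\hat h|\rangle\le2\ell$.

The matrix $Q=(1-\vs)(\mathbf I-\vs\A^\top)^{-1}$ is row-stochastic and preserves $\langle\cdot\rangle$. By \eqref{eq:ghat}, $\hat g+\Lambda=\xi^{(1)}+\xi^{(2)}+\xi^{(3)}$, where
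\[
\xi^{(1)}=\Lambda-Q\hat f_-,\qquad \xi^{(2)}=\nu Q(\hat h_--\hat f_-),\qquad
\xi^{(3)}=\frac{Q(\hat f_+-\vs\hat h_+)}{1-\vs}.
\]
We have $|\xi^{(1)}|\le\Lambda$, $|\xi^{(2)}|\le2\nu\Lambda$, and $\langle|\xi^{(2)}|\rangle\le2\nu\ell$. Therefore
\[
\|\xi^{(1)}+\xi^{(2)}\|^2\le\Lambda^2+4\Lambda\nu\ell+4\Lambda\nu^2\ell\le\bigl(\Lambda+2\nu(1+\nu)\ell\bigr)^2 .
\]
Also $\|\xi^{(3)}\|\le(1+\vs)/(1-\vs)$ and $\sd(\ell u)\le\bar u\ell/2$. Since $\nu(1+\nu)=\vs/(1-\vs)^2$, the bound follows from \eqref{eq:stick} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of part (iii)]
Take the cycling network of Appendix~\ref{app:conv}, with $c=0$. The stable linear recursion \eqref{eq:flex} has asymptotically two-periodic forcing, so $g_t$ converges to a two-cycle that is constant within types. Let $\Delta$ denote the limit at odd dates minus the limit at even dates. Then
\[
\Delta g+\vs\T^\top\Delta g=\Delta f-\vs\Delta h .
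\]
Let $\eps\to0$ with $\beta$ fixed. On the cycle, $X_1\to1$, $Y_1\to1/(1+\pi)$, and $Y_2\to\pi/(1+\pi)$ at both dates. Together with \eqref{eq:Y}, this shows that the right side is bounded, and hence so is $\Delta g$. The first coordinate of the right side tends to zero and the second to $\log(v^\circ/w^\circ)$. Types 1 and 2 spend all but $2\eps^2$ of their money on type 1. It follows that $\Delta g_1\to0$ and
\[
\Delta g_2\to\log(v^\circ/w^\circ)\ge\log(\beta^2/2).
\]
On the cycle, the log price of each firm of type 2 changes by $\ell\pm\Delta g_2$ at every date, and $N_2/n\to1$. Choose $\beta$ with $\log(\beta^2/2)-\ell>K$ and then $\eps$ small. This gives $\phi_t>K$ at all large $t$.
\end{proof}

\end{document}
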